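\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\title{Counterexamples to Borsuk's conjecture on small spheres\\ via roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}

\begin{document}

\maketitle

\begin{abstract}
Kupavskii and Raigorodskii proved that, for each $r>\frac12$, Borsuk's conjecture fails on the sphere $S_r^{d-1}\subset{\mathbb R}^d$ as soon as $d$ is large. We give a short proof of this theorem and of its two quantitative forms, based on a different construction: {\it take the $m$-th tensor powers of vectors whose coordinates are $m$-th roots of unity.} There is no real parameter to adjust, and no tool deeper than Bertrand's postulate is needed. A variant of the construction lowers the admissible value of $r-\frac12$ from order $\frac{\ln\ln d}{\ln d}$ to order $\left(\frac{\ln\ln d}{\ln d}\right)^2$.
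\end{abstract}

\section{Introduction}

The subject of this note is a question asked by K. Borsuk in 1933 (see \cite{Bor}): {\it do $d+1$ parts always suffice to split a subset of ${\mathbb R}^d$ of diameter 1 into parts of smaller diameter?} For a bounded set $\Omega$ with at least two points, let $f(\Omega)$ be the least number of parts in a partition of $\Omega$ into sets of diameter less than $\diam\Omega$. Put
$$
f(d)=\max\{f(\Omega):~\Omega\subset{\mathbb R}^d,~\diam\Omega=1\}.
$$
Borsuk's conjecture is the assertion that $f(d)=d+1$.

J. Kahn and G. Kalai refuted it in 1993 by applying a theorem of P. Frankl and R.M. Wilson to what are, in effect, tensor squares of $(-1,1)$-vectors (see \cite{KK}, \cite{FW}). A particularly short version of their argument was given by A. Nilli (see \cite{Nil} and the exposition \cite{Sk}). Recent preprints give a counterexample in dimension 9 (see \cite{OAI}) and the bound $f(d)\ge(2^{\sqrt2}+o(1))^{\sqrt d}$ (see \cite{Gl}, where independent work of S. Korsky is also reported). More on the history can be found in the surveys \cite{Rai} and \cite{Kal}.

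\section{The problem on spheres and statements of the results}

Let $S_r^{d-1}$ be the sphere of radius $r$ about the origin of ${\mathbb R}^d$, $d\ge2$, and let
$$
f_r(d)=\max\{f(\Omega):~\Omega\subset S_r^{d-1},~\diam\Omega=1\}.
$$
The Kahn--Kalai sets have $r$ close to $\frac1{\sqrt2}$, whereas for $r=\frac12$ there is no counterexample. A.B. Kupavskii and A.M. Raigorodskii showed in \cite{KR} that every radius above $\frac12$ admits one. The next three theorems are theirs, except that in Theorem 3 they have an unspecified constant in place of 4.

\vskip+0.2cm

\noindent{\bf Theorem 1.} {\it If $r>\frac12$ is fixed, then $f_r(d)>d+1$ for all sufficiently large $d$.}

\vskip+0.2cm

In fact $f_r(d)$ grows faster than every power of $d$.

\vskip+0.2cm

\noindent{\bf Theorem 2.} {\it If $r>\frac12$ is fixed, then, for some $k=k(r)\in{\mathbb N}$ and $c=c(r)>1$,
$$
f_r(d)\ge(c+o(1))^{\sqrt[2k]{d}},\qquad d\to\infty.
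$$}

The radius may also tend to $\frac12$ as the dimension grows.

\vskip+0.2cm

\noindent{\bf Theorem 3.} {\it If $d$ is sufficiently large and $r\ge\frac12+4\,\frac{\ln\ln d}{\ln d}$, then $f_r(d)>d+1$.}

\vskip+0.2cm

The proof in \cite{KR} uses a high tensor power of a $(-1,1)$-vector together with a linear correction, whose weight is fitted to the radius and to a prime in a short interval. The later work known to us keeps this type of construction and improves the constants, in particular through larger integer alphabets (see \cite[Section 5.7]{AKKR} and the references there).

We go back to Nilli's argument instead, and replace the number 2 in it by an arbitrary $m$. Signs become $m$-th roots of unity, and the tensor square becomes the $m$-th tensor power. If half of the coordinates of a vector are multiplied by $e^{2\pi i/m}$, then the normalized tensor powers of the old and the new vector have scalar product $-\cos^m\frac{\pi}{m}$. This turns out to be the least possible value of the real scalar product, and it tends to $-1$. Thus the endpoints of a diameter are almost antipodal with no correction at all.

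The same idea gives more. By \cite{KR}, there are no counterexamples when $r-\frac12$ is at most a small multiple of $\frac1d$, and the question of narrowing the gap between this bound and Theorem 3 is raised there. The following result, which appears to be new, narrows it.

\vskip+0.2cm

\noindent{\bf Theorem 4.} {\it Let $k\ge2$ be an integer, $r\ge\left(2\cos\frac{\pi}{4k-2}\right)^{-1}$ and $\sqrt[2k]{d}\ge64k^2$. Then
$$
f_r(d)\ge\frac1{16k^2}\exp\left(\frac{\sqrt[2k]{d}}{768k^3}\right).
$$
In particular, if $d$ is sufficiently large and $r\ge\frac12+16\left(\frac{\ln\ln d}{\ln d}\right)^2$, then $f_r(d)>d+1$.}

\vskip+0.2cm

Section 3 contains the whole proof of Theorems 1 and 2. In Section 4, Theorem 3 is obtained by a substitution. Section 5, which the first three theorems do not need, proves Theorem 4. In Section 6, we compare our construction with that of \cite{KR}.

\section{Proofs of Theorems 1 and 2}

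Let $m$ be an integer such that
$$
m\ge7,\qquad r\ge\frac12+\frac1m,\qquad \sqrt[m]{d}\ge8m^2.
\eqno{(1)}
$$
We shall show that
$$
f_r(d)\ge\frac1{m^2}\left(\frac e2\right)^{\sqrt[m]{d}/(8m)}.
\eqno{(2)}
$$
For a given $r>\frac12$, any fixed, large enough $m=2k$ satisfies (1) for all large $d$. So (2) yields Theorem 2 with $c=(e/2)^{1/(16k)}$, and hence Theorem 1.

\subsection{Construction}

Bertrand's postulate says that the interval $(t,2t]$ contains a prime for every $t\ge1$. Choose such a prime $p$ for $t=\sqrt[m]{d}/(8m)$, and put $n=2mp$. Then $p>m$ and $n\le\frac12\sqrt[m]{d}$, so that $2n^m<d$.

Let $\omega=e^{2\pi i/m}$, $U=\{1,\omega,\dots,\omega^{m-1}\}$ and
$$
\Sigma=\{\x\in U^n:~x_1=1,~~x_1x_2\cdots x_n=1\},\qquad|\Sigma|=m^{n-2}.
$$
Write $\x\to\y$ if $\y$ is obtained by multiplying exactly $mp$ coordinates of $\x$ by $\omega$ and keeping the others. Such pairs exist in $\Sigma$: take $\x=(1,\dots,1)$ and change its last $mp$ coordinates. Finally, put
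$$
\x^*=n^{-m/2}\,(x_{j_1}x_{j_2}\cdots x_{j_m})_{1\le j_1,\dots,j_m\le n},\qquad
\Omega'=\{\x^*:~\x\in\Sigma\}.
$$
Thus $\Omega'$ is a set of unit vectors in ${\mathbb C}^{n^m}={\mathbb R}^{2n^m}$.

\subsection{Placing $\Omega'$ on the sphere $S_r^{d-1}$}

Opening the brackets, we get
$$
|\x^*-\y^*|^2=2-2\re z^m,\qquad\text{where}\quad z=\frac1n\sum_{j=1}^n\overline{x_j}\,y_j.
$$
The number $z$ lies in the regular $m$-gon $\Pi={\rm conv}\,U$. Put $\alpha=\pi/m$. The midpoints of the sides of $\Pi$ have modulus $\cos\alpha$, and their arguments are the odd multiples of $\alpha$. So if $\gamma\in[0,\alpha]$ is the distance from $\arg z$ to the nearest odd multiple of $\alpha$ (with $\arg0=0$), then
$$
|z|\cos\gamma\le\cos\alpha.
\eqno{(3)}
$$
For $1\le l<m$ we have $\sin l\gamma\,\sin\gamma\ge0$, that is, $\cos(l+1)\gamma\le\cos l\gamma\,\cos\gamma$. Hence $\cos m\gamma\le\cos^m\gamma$, and
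$$
-\re z^m=|z|^m\cos m\gamma\le(|z|\cos\gamma)^m\le\cos^m\alpha.
$$
If $\x\to\y$, then $z=\frac{1+\omega}2=e^{i\alpha}\cos\alpha$, and equality holds. Therefore {\it every pair $\x\to\y$ realizes the diameter of $\Omega'$}, and
$$
\diam^2\Omega'=2+2\cos^m\alpha\ge2+2\left(1-\frac{\pi^2}{2m^2}\right)^m>4-\frac{10}m.
$$

Scale $\Omega'$ to diameter 1. Its vectors now have a common length $\rho$, and by (1),
$$
\rho^2<\frac1{4-10/m}\le\frac14+\frac1m<r^2.
$$
Since $2n^m<d$, we may append the coordinate $\sqrt{r^2-\rho^2}$, followed by zeros, to every vector. This gives a set $\Omega\subset S_r^{d-1}$ of diameter 1 which is similar to $\Omega'$.

\subsection{Lower bound for $f(\Omega)$}

A partition of $\Omega$ into parts of smaller diameter induces a partition of $\Sigma$ in which no part contains a pair $\x\to\y$. Such parts are small.

\vskip+0.2cm

\noindent{\bf Lemma.} {\it If $Q\subset\Sigma$ contains no pair $\x\to\y$, then
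$$
|Q|\le\sum_{l=0}^{p-1}\binom nl(m-1)^{n-l}.
$$}

By the binomial theorem, this sum is at most
$$
\sum_{l=0}^n2^{p-l}\binom nl(m-1)^{n-l}=2^pm^n\left(1-\frac1{2m}\right)^{2mp}\le\left(\frac2e\right)^pm^n.
\eqno{(4)}
$$
As $|\Sigma|=m^{n-2}$, we obtain $f_r(d)\ge f(\Omega)\ge m^{-2}(e/2)^p$, and (2) follows.

\subsection{Proof of Lemma}

All functions in this proof take values in the field ${\mathbb F}_p$. Let $\chi_u$ be the indicator function of an element $u\in U$, and let $h(\x,\y)$ be the number of coordinates in which $\x$ and $\y$ differ. For $\x\in Q$, define a function on $U^n$ by
$$
P_{\x}(\y)=\left(1-h(\x,\y)^{p-1}\right)\prod_{j=1}^n\bigl(\chi_{x_j}(y_j)-\chi_{\omega x_j}(y_j)\bigr).
\eqno{(5)}
$$

We have $P_{\x}(\x)=1$. Suppose that $P_{\x}(\y)\ne0$ for some $\y\in Q$. The product in (5) shows that $\y$ arises from $\x$ by multiplying $h=h(\x,\y)$ coordinates by $\omega$. Both vectors have coordinate product 1, so $m\mid h$. The first factor and Fermat's little theorem give $p\mid h$. Also $h<n\le2mp$, because $x_1=y_1$. Since $m$ and $p$ are coprime, $h$ is $0$ or $mp$. The latter would mean $\x\to\y$, so $\y=\x$. Hence the functions $P_{\x}$, $\x\in Q$, are linearly independent.

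Call a function on $U$ {\it balanced} if its values sum to zero. Choose a basis $g_0,g_1,\dots,g_{m-1}$ of the space of functions on $U$ such that $g_1,\dots,g_{m-1}$ span the balanced ones. All $n$ factors of the product in (5) are balanced. Since $h(\x,\y)\equiv\sum_j(1-\chi_{x_j}(y_j))$, each term in the expansion of $1-h(\x,\y)^{p-1}$ alters at most $p-1$ of these factors. So $P_{\x}$ is a linear combination of products $g_{s_1}(y_1)\cdots g_{s_n}(y_n)$ in which at most $p-1$ of the indices $s_j$ are zero. There are $\sum_{l=0}^{p-1}\binom nl(m-1)^{n-l}$ such products. This proves Lemma, and with it Theorems 1 and 2.

\section{Proof of Theorem 3}

Take $m=\left\lfloor\frac{\ln d}{3\ln\ln d}\right\rfloor$. For large $d$ we have
$$
7\le m\le\frac{\ln d}8,\qquad\frac1m\le4\,\frac{\ln\ln d}{\ln d},\qquad\sqrt[m]{d}\ge\ln^3d.
$$
So (1) holds, and (2) gives $f_r(d)\ge(\ln d)^{-2}(e/2)^{\ln^2d}>d+1$.

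\section{Proof of Theorem 4}

We now use a tensor power of about half the order of the roots of unity. Put $m=4k-2$, define $\omega,U,\Pi,\alpha$ as before, and let $\beta=\frac{2k-2}{2k-1}\,\alpha$.

\subsection{The minimum of $\re z^{2k}$ on $\Pi$}

We claim that the minimum is attained at $z_0=\frac{\cos\alpha}{\cos\beta}\,e^{i(\alpha+\beta)}$. Since $2k(\alpha+\beta)=\pi+\beta$, the claim is that
$$
-\re z^{2k}\le\frac{\cos^{2k}\alpha}{\cos^{2k-1}\beta}\qquad\text{for all }z\in\Pi.
\eqno{(6)}
$$
Let $\gamma$ be as in (3), and let $\psi\in[0,\pi]$ be the distance from $2k\arg z$ to the nearest odd multiple of $\pi$. Then $-\re z^{2k}=|z|^{2k}\cos\psi$, so we may assume that $\psi<\frac\pi2$.

The number $\arg z$ is at distance $\alpha-\gamma$ from a multiple of $2\alpha$. Hence $2k\arg z$ is at distance $2k(\alpha-\gamma)$ from a multiple of $4\alpha$. On the other hand, every odd multiple of $\pi=(2k-1)\cdot2\alpha$ is an odd multiple of $2\alpha$. Consequently $\psi\ge2\alpha-2k(\alpha-\gamma)$, which can be rewritten as
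$$
2k\gamma\le\psi+(2k-1)\beta.
$$
The function $\ln\cos$ is concave and decreasing on $[0,\frac\pi2)$, so $\cos\psi\,\cos^{2k-1}\beta\le\cos^{2k}\gamma$. Multiplying by $|z|^{2k}$ and using (3), we get (6).

The point $z_0$ lies on a side of $\Pi$. Namely, $z_0=\theta+(1-\theta)\omega$, where
$$
0<1-2\theta=\frac{\tan\beta}{\tan\alpha}\le\frac\beta\alpha=1-\frac2m
$$
by the convexity of the tangent. Thus $\frac1m\le\theta<\frac12$.

\subsection{Construction and lower bound}

Choose a prime $p\in(t,2t]$ for $t=\sqrt[2k]{d}/(16k)$, and put
$$
n=(m+1)p,\qquad N=\frac{mp}{1-\theta}\ge\frac{m^2p}{m-1}>n.
$$
Then $p>m$ and $2n^{2k}<d$. Define $\Sigma$ and the relation $\x\to\y$ as in Subsection 3.1. Lemma remains valid, since its proof requires only $n\le2mp$.

Given $\x\in\Sigma$, replace its first coordinate by $\sqrt{N-n+1}$ and divide the vector by $\sqrt N$. Let $\x^*$ be the $2k$-th tensor power of the resulting unit vector, and let $\Omega'=\{\x^*:~\x\in\Sigma\}$. Now
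$$
|\x^*-\y^*|^2=2-2\re z^{2k},\qquad\text{where}\quad z=\frac1N\Bigl(N-n+\sum_{j=1}^n\overline{x_j}\,y_j\Bigr)\in\Pi.
$$
If $\x\to\y$, then $z=(N-mp+mp\,\omega)/N=z_0$. So these pairs again realize the diameter, and
$$
\diam^2\Omega'=2-2\re z_0^{2k}\ge2-2\re\omega^{2k}=4\cos^2\alpha\ge r^{-2}.
$$
As in Subsection 3.2, the set $\Omega'$ is similar to a set $\Omega\subset S_r^{d-1}$ of diameter 1.

Repeating (4) with $\left(1+\frac1m\right)^{p-l}$ in place of $2^{p-l}$, we bound the sum in Lemma by
$$
m^n\left(1+\frac1m\right)^p\left(1-\frac1{m(m+1)}\right)^{n}\le m^n\left(\left(1+\frac1m\right)e^{-1/m}\right)^p\le m^ne^{-p/(3m^2)}.
$$
Here we used $\ln(1+u)\le u-u^2/3$ for $0\le u\le\frac12$. Hence $f(\Omega)\ge m^{-2}e^{p/(3m^2)}$. As $m<4k$, this proves the first assertion.

For the second one, take $k=\left\lfloor\frac{\ln d}{10\ln\ln d}\right\rfloor$. For large $d$ we have $\sqrt[2k]{d}\ge\ln^5d$, $768k^3\le\ln^3d$ and
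$$
\frac1{2\cos\alpha}=\frac12+\left(\frac{25\pi^2}{16}+o(1)\right)\left(\frac{\ln\ln d}{\ln d}\right)^2\le r,
$$
because $25\pi^2/16<16$. Therefore $f_r(d)\ge(16k^2)^{-1}e^{\ln^2d}>d+1$.

\section{Comparison with earlier constructions}

The general plan of Section 3, a tensor power followed by a linear independence argument, is that of \cite{KK}, \cite{Nil} and \cite{KR}. For $m=2$, the sets $\Sigma$ and $\Omega'$ are those of Nilli's proof as presented in \cite{Sk}. The use of higher powers to reduce the radius and the passage to a larger sphere come from \cite{KR}. Each of the two factors in (5) also has a known source. The first is the usual polynomial of the Frankl--Wilson method (see \cite{FW}, \cite{ABS}). The second is a form of the rank argument that bounds the Sperner capacity of a directed cycle (see \cite{CFGLS} and \cite{Bl} for the triangle, \cite{Al} for general digraphs, and \cite{HKP} for related bounds on sets without $(0,1)$-differences). Complex vectors are applied to Borsuk's problem in \cite{Gl} as well, but there distances depend only on the modulus of the scalar product, while our proof relies on its argument.

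The saving over \cite{KR} has the following reason. There the scalar product $t$ of two $(-1,1)$-vectors is transformed into $t^{2k}+2ka^{2k-1}t$. One has to solve an auxiliary equation for the limiting value of $a/n$, and then move $a$ slightly so that $(a+n)/4$ is prime; a theorem on primes in short intervals is invoked for this. As $r\to\frac12$, the resulting binomial sum reaches almost to the middle coefficient, so Theorem 3 needs its own asymptotic analysis. In Section 3, the extremal point is the midpoint of a side of $\Pi$ for every $m$. Any prime $p>m$ will do, and the sum in Lemma stops at half of the mean $n/m$. This is why the single estimate (4), with the same constant $2/e$ for all $m$, gives Theorems 1--3 at once.

Finally, we compare the exponents. The proof in \cite{KR} shows that a given $k$ works in Theorem 2 whenever $r^2>\frac{2k+1}{8k}$. Thus $k(r)$ has order $(r-\frac12)^{-1}$. Section 3 gives the same order with a larger constant, and Theorem 4 gives order $(r-\frac12)^{-1/2}$. This does not conflict with the optimality statement in \cite[Section 6]{KR}, which concerns polynomials in a real scalar product. Nor is any of the explicit range lost for small $k$.

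\begin{itemize}
\item For $k\ge3$ it is covered by Theorem 4, since $\tan^2\frac{\pi}{4k-2}\le\frac4{(2k-1)^2}<\frac1{2k}$.

\item For $k=2$ the exact value in (6) gives $\diam^2\Omega'>3.35>\frac{16}5$, which covers $r^2>\frac5{16}$.

\item For $k=1$, use the construction of Subsection 5.2 with $m=2$, $N=4p$ and $n=\lceil(2+\eta)p\rceil$, where $\eta>0$ is small. The pairs $\x\to\y$ realize the diameter $\sqrt2$, and Lemma gives a bound exponential in $p$. All the vectors $\x^*$ share a first coordinate which is at least $\frac{2-\eta}4$. After deleting it and scaling, the squared radius is at most $\frac12-\frac{(2-\eta)^2}{32}$, which tends to $\frac38$ as $\eta\to0$. In this case the construction is essentially the one of \cite{KR}.
\end{itemize}

\end{document}
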